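\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title{Detecting automorphic orbits with traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Brinkmann's theorem that orbits
of a free group automorphism can be detected algorithmically, using
traces and linear algebra in place of train tracks.
\end{abstract}

\section*{Introduction}

Our goal is an elementary proof of this theorem of Brinkmann \cite{Bri10}.

\begin{thm}\label{mainthm}
There are explicit algorithms that take an automorphism $\phi$ of the
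free group $F_n$, given by the images of a basis, and two words
$u,v\in F_n$, and answer the following questions.
\begin{itemize}
\item Is there an integer $N$ with $u\phi^N=v$?
\item Is there an integer $N$ with $u\phi^N$ conjugate to $v$?
\end{itemize}
When the answer is yes, they also return such an $N$.
\end{thm}

The theorem is an ingredient in the solution of the conjugacy problem for
free-by-cyclic groups in \cite{BMMV06}, and it has since been extended to
endomorphisms \cite{Log22,CD23}.  Brinkmann proves it by developing an
algorithmic refinement of relative train track theory.  Since the second
question asks whether $u$ and $v$ are conjugate in $F_n\rtimes_\phi\Z$,
one can also deduce the theorem from the quadratic isoperimetric
inequality for these groups \cite{BG10} together with \cite{OS06}, or
from their conjugacy separability \cite{DHKT25}.  Each of these routes
passes through a substantial theory.

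The proof given here needs nothing beyond the Cayley--Hamilton theorem,
Gauss's lemma, and cyclic reduction of words.  We send the generators of
$F_n$ to generic matrices $I+3T_i$ and record the trace of a word up to a
fixed degree.  This turns conjugacy classes into integer vectors, on
which a suitable power $\psi$ of $\phi$ acts by a matrix congruent to the
identity modulo $3$.  Such a matrix either fixes a vector or moves it
off to infinity at a computable rate.  The point is that we never need
our vectors to distinguish all the classes in an orbit.  It is enough that
they distinguish $u$ from $u\psi$, and this can be arranged explicitly.

The individual ideas have precedents.  The expansion is a matrix version
of that of Magnus \cite{Mag35}.  That traces separate conjugacy classes
of free groups is known; see Lawton, Louder, and McReynolds \cite{LLM17},
who follow a construction of Wehrfritz.  Bass and Lubotzky \cite{BL83}
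study automorphisms of a group through their action on infinitesimal
neighborhoods in schemes of representations, and Bell \cite{Bel06} uses
congruences to study orbits of polynomial automorphisms.  The orbit
problem for matrices was solved by Kannan and Lipton \cite{KL86}; we need
only an easy case, in which the modulus $3$ plays the same role as in
Minkowski's lemma on torsion in $\GL_n(\Z)$.  What appears to be new is
the reduction of Theorem~\ref{mainthm} to this case.  We prove every
step, and none of the cited results is assumed.

Section~\ref{tracesec} constructs the vectors, and Section~\ref{linsec}
constructs the matrix that acts on them.  In Section~\ref{vectorsec}, we
bound the time it takes such a matrix to carry one vector to another.
Section~\ref{mainsec} converts this into a bound on $N$.


\section{Traces and conjugacy classes}\label{tracesec}

Let $x_1,\ldots,x_n$ be the basis of $F_n$.  Automorphisms and linear
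maps act on the right.  We write $u\sim v$ if $u$ and $v$ are conjugate,
which we can test by comparing cyclic reductions, and we write $\|w\|$
for the length of the cyclic reduction of $w$.

The first lemma is a form of the separation property in \cite{LLM17}.
Its proof uses the familiar completion of a labeled graph to a covering
of the rose \cite{Sta83}.

\begin{lem}\label{seplem}
If $u\not\sim v$ and $d=\max\{\|u\|,\|v\|\}$, then there is a
representation $\sigma\colon F_n\rightarrow\GL_d(\Q(t))$ with
$\tr\sigma(u)\neq\tr\sigma(v)$.
\end{lem}

\begin{proof}
We may assume that $u$ and $v$ are cyclically reduced and that $u$ has
length $d\geq 1$.  Take a circle with $d$ edges, oriented and labeled by
generators so that one circuit in the forward direction spells $u$.
Since $u$ is cyclically reduced, the edges labeled $x_i$ define a partial
injection of the vertex set.  Add edges labeled $x_i$ to extend it to a
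permutation, for each $i$.  Now every word is spelled by exactly one path
from each vertex.

Give a step along the circle weight $1$ if it goes forward and $-1$ if it
goes backward, and give steps along added edges weight $0$.  Let the
$(p,q)$-entry of $\sigma(w)$ be $t^k$ if the path from $p$ spelling $w$
ends at $q$ and has total weight $k$, and $0$ if it ends elsewhere.
Weights add under concatenation and cancel under backtracking, so
$\sigma$ is a representation.

The coefficient of $t^d$ in the Laurent polynomial $\tr\sigma(w)$ counts
the closed paths of weight $d$ that spell $w$.  There is at least one for
$u$.  A path of weight $d$ with at most $d$ steps runs once around the
circle in the forward direction, so it spells a cyclic permutation of
$u$.  Hence there is none for $v$.
\end{proof}

\begin{cons}\label{tracecons}
Fix $d\geq 1$.  Let $T_1,\ldots,T_n$ be $d\times d$ matrices whose entries
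are $nd^2$ distinct commuting indeterminates, and let $\Z[T]$ be the
polynomial ring in these indeterminates.  Let $R$ be the quotient of
$\Z[T]$ by the ideal generated by the monomials of degree greater than
$2d^2$.  The remaining monomials form a finite $\Z$-basis of $R$, so we may
regard elements of $R$ as integer row vectors.

Each $T_i$ is nilpotent over $R$.  We therefore obtain a representation
$\rho\colon F_n\rightarrow\GL_d(R)$ with
\begin{equation}\label{rhoeq}
\rho(x_i)=I+3T_i,\qquad \rho(x_i^{-1})=I-3T_i+9T_i^2-\cdots.
\end{equation}
Define $\tau_d(w)=\tr\rho(w)\in R$.  This vector is computable, and it
depends only on the conjugacy class of $w$.
\end{cons}

\begin{lem}\label{trunclem}
If $u\not\sim v$ and $d=\max\{\|u\|,\|v\|\}$, then
$\tau_d(u)\neq\tau_d(v)$.
\end{lem}

\begin{proof}
We may again assume that $u$ and $v$ are cyclically reduced.  For
$w\in\{u,v\}$, replace each letter $x_i$ of $w$ by $I+3T_i$ and each
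letter $x_i^{-1}$ by the adjugate of $I+3T_i$.  Let $p_w\in\Z[T]$ be the
trace of the resulting product, and let $q_w\in\Z[T]$ be the product of
one factor $\det(I+3T_i)$ for each letter $x_i^{-1}$ of $w$.  Both have
degree at most $d^2$.  Under any specialization of the $T_i$ that makes
the matrices $I+3T_i$ invertible, $q_w$ becomes a unit and $p_w/q_w$
becomes the trace of $w$ in the representation $x_i\mapsto I+3T_i$.

Let $f=p_uq_v-p_vq_u$.  With $\sigma$ as in Lemma~\ref{seplem}, the
specialization $T_i\mapsto(\sigma(x_i)-I)/3$ shows that $f\neq0$.  As $f$
has degree at most $2d^2$, it remains nonzero in $R$, where it equals
$q_uq_v(\tau_d(u)-\tau_d(v))$.
\end{proof}


\section{Linearizing automorphisms}\label{linsec}

An automorphism of $F_n$ acts on $R$ by substitution.  The factor $3$ in
\eqref{rhoeq} ensures that if it acts trivially on homology modulo $3$,
then it acts trivially on all of $R$ modulo $3$.

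\begin{lem}\label{linlem}
Let $\psi$ be an automorphism of $F_n$ that acts trivially on
$H_1(F_n;\Z/3)$, and let $d\geq1$.  We can compute an integer matrix
$A\equiv I\pmod 3$ such that
\[
\tau_d(w\psi)=\tau_d(w)A\qquad\text{for all } w\in F_n.
\]
\end{lem}

\begin{proof}
If $e_j$ is the exponent sum of $x_j$ in $w$, then \eqref{rhoeq} gives
\[
\rho(w)\equiv I+3(e_1T_1+\cdots+e_nT_n)\pmod 9.
\]
For $w=x_i\psi$, we have $e_i\equiv1$ and $e_j\equiv0$ modulo $3$ for
$j\neq i$.  Hence $\rho(x_i\psi)=I+3S_i$, where $S_i$ is a matrix over
$R$ with $S_i\equiv T_i\pmod 3$.

The entries of $S_i$ have no constant term, because $\rho$ becomes trivial
when all indeterminates are set to zero.  Substituting the entries of
each $S_i$ for those of $T_i$ therefore kills all monomials of degree
greater than $2d^2$, and so defines a ring endomorphism $A$ of $R$.
Applied entrywise, $A$ takes $\rho(x_i)$ to $\rho(x_i\psi)$, so it takes
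$\rho(w)$ to $\rho(w\psi)$ for every $w$.  Taking traces yields
$\tau_d(w)A=\tau_d(w\psi)$.

Modulo $3$, the endomorphism $A$ fixes every indeterminate, and hence
every monomial.  Its matrix in the monomial basis is the one we want.
\end{proof}


\section{Detecting orbits of vectors}\label{vectorsec}

As in \cite{KL86}, we reduce an orbit problem to a congruence of
polynomials.  Our hypothesis on the matrix leaves only two cases.

\begin{prop}\label{boundprop}
Let $A\equiv I\pmod3$ be a square integer matrix, and let $a,b$ be
integer row vectors with $aA\neq a$.  We can compute a number $K$ such
that every $k\geq0$ with $aA^k=b$ satisfies $k\leq K$.
\end{prop}

\begin{proof}
Write $A=I+3B$, so that $B$ is an integer matrix and $aB\neq0$.  Compute
$a,aB,aB^2,\ldots$ until some $aB^r$ is a rational linear combination of
its predecessors.  This gives the monic generator $P$, of degree $r$, of
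the ideal $\{Q\in\Q[z] : aQ(B)=0\}$.  By the Cayley--Hamilton theorem,
$P$ divides the characteristic polynomial of $B$, so $P\in\Z[z]$ by
Gauss's lemma.

The vectors $a,aB,\ldots,aB^{r-1}$ span a rational subspace that contains
every $aA^k$.  If $b$ lies outside it, take $K=0$.  Otherwise, compute
$Y=c_0+c_1z+\cdots+c_{r-1}z^{r-1}\in\Q[z]$ with $b=aY(B)$, and let
$C=|c_0|+\cdots+|c_{r-1}|$.  We claim that $K=\max\{r,C\}$ works.  Indeed,
$aA^k=b$ means that
\begin{equation}\label{congeq}
(1+3z)^k\equiv Y(z)\pmod{P(z)}.
\end{equation}

If $P=z^r$, then $r\geq2$ because $aB\neq0$.  Comparing coefficients of
$z$ in \eqref{congeq} gives $3k=c_1$, so $k\leq C$.

If $P\neq z^r$, then $P$ has nonzero complex roots.  Their product, with
multiplicities, is a nonzero integer, so some root $\beta$ satisfies
$|\beta|\geq1$.  Then $|1+3\beta|\geq2|\beta|$, and evaluating
\eqref{congeq} at $\beta$ gives
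\[
2^k|\beta|^k\leq|Y(\beta)|\leq C|\beta|^{r-1}.
\]
Hence either $k<r$ or $k\leq 2^k\leq C$.
\end{proof}


\section{Proof of the main result}\label{mainsec}

\begin{thm}\label{conjthm}
Given an automorphism $\phi$ of $F_n$ and $u,v\in F_n$, we can decide
whether $u\phi^N\sim v$ for some integer $N$, and find such an $N$ if
there is one.
\end{thm}

\begin{proof}
Since $u\phi^{-N}\sim v$ is equivalent to $v\phi^N\sim u$, it suffices to
treat $N\geq0$ and then run the procedure again with $u$ and $v$
interchanged.  Compute the order $m$ of the image of $\phi$ in the finite
group $\GL_n(\Z/3)$, and let $\psi=\phi^m$.

If $u\psi\sim u$, then the conjugacy class of $u\phi^N$ depends only on
$N$ modulo $m$, and we test $N=0,\ldots,m-1$.

If $u\psi\not\sim u$, let $d=\max\{\|u\|,\|u\psi\|\}$ and $a=\tau_d(u)$,
and compute the matrix $A$ of Lemma~\ref{linlem}.  By
Lemma~\ref{trunclem}, we have $aA=\tau_d(u\psi)\neq a$.  Apply
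Proposition~\ref{boundprop} to each of the vectors $b_j=\tau_d(v\phi^j)$,
$0\leq j<m$, and let $K$ be the largest of the resulting bounds.

Suppose that $u\phi^N\sim v$ with $N\geq0$, and write $N+j=mk$ with
$0\leq j<m$.  Then $u\psi^k\sim v\phi^j$, so $aA^k=b_j$ and $k\leq K$.
Thus $N\leq mK$, and we test each exponent from $0$ up to this bound.
\end{proof}

As in \cite{Bri10}, equality reduces to conjugacy by adding a generator.

\begin{thm}\label{eqthm}
Given an automorphism $\phi$ of $F_n$ and $u,v\in F_n$, we can decide
whether $u\phi^N=v$ for some integer $N$, and find such an $N$ if there
is one.
\end{thm}

\begin{proof}
Extend $\phi$ to $F_n\ast\langle y\rangle$ by fixing $y$.  For a reduced
word $w\in F_n$, the word $wy$ is cyclically reduced and contains $y$
exactly once, so its conjugacy class determines $w$.  Hence $u\phi^N=v$
if and only if $(uy)\phi^N\sim vy$, and Theorem~\ref{conjthm} applies.
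\end{proof}

Theorems~\ref{conjthm} and~\ref{eqthm} together are
Theorem~\ref{mainthm}.

\begin{rem}
If $aA\neq a$ in Proposition~\ref{boundprop}, then the set of $k\geq0$
with $aA^k=a$ is bounded and closed under addition, so it is $\{0\}$.
With Lemmas~\ref{trunclem} and~\ref{linlem}, this shows that an
automorphism acting trivially on $H_1(F_n;\Z/3)$ fixes each of its
periodic conjugacy classes.  We thus recover a theorem of Handel and
Mosher \cite[Theorem~4.1]{HM13}, which Guerch \cite{Gue26} recently
reproved using actions on trees.
\end{rem}

\end{document}
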